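\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsthm,amsmath,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\rmax}{\mathop{\widetilde{\max}}}

\title{\vspace{-0.3in}Local and global geometry of singularity types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every projective manifold of dimension at least two we construct a closed positive $(1,1)$-current in an ample class that is locally a sum of smooth closed semipositive forms, and yet has arbitrarily small non-pluripolar mass. Darvas, Di Nezza and Lu asked whether their metric $\dS$ on singularity types has a local version. Our example shows that no local pseudometric that is monotone and continuous under scaling can detect masses or relative full mass classes. For multiplier ideal sheaves the answer is positive: we give a complete local pseudometric, controlled by $\dS$, for which these sheaves are semicontinuous. As an application, we solve complex Monge--Amp\`ere equations whose total mass is below the cohomological volume by potentials with locally trivial singularities.
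\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form representing a big class. For $u\in\PSH(X,\theta)$ we write $\theta_u=\theta+dd^cu$, and we denote by $[u]$ the singularity type of $u$, that is, its class modulo bounded functions. The basic invariant of $[u]$ is the non-pluripolar mass $\int_X\theta_u^n$ \cite{BEGZ10,WN19}. Darvas, Di Nezza and Lu \cite{DDL21b} equipped the space $\mathcal S(X,\theta)$ of singularity types with a pseudometric $\dS$ for which the mass is continuous. It has since become a standard tool, and we refer to \cite{DX22,PSWZ26,Xia26} for later developments.

The mass and the metric $\dS$ are defined by integration over $X$. It is nevertheless natural to expect that a potential can only lose mass by being appreciably singular near some point. In this spirit, and with a local semicontinuity theorem for multiplier ideals in mind, it is asked in \cite[Section 1]{DDL21b} whether $\dS$ has a counterpart for local psh functions.

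Lelong numbers are known to be too coarse to explain the loss of mass. On a curve, mass can be lost on a polar Cantor set \cite{BBJ21}. In higher dimensions Li and Xia \cite{LX26} found isolated singularities with zero Lelong number and positive residual mass. In both cases, however, the loss is a local phenomenon. It is recorded by the local envelope of the singularity type, the residual function of Rashkovskii \cite{Ra22}. For local results in the Cegrell class, where the Monge--Amp\`ere operator is well defined, see \cite{ACLR25,MA26}.

Our main result shows that in general the expectation above is wrong.

\begin{theorem}\label{thm: main}
Let $X$ be a projective manifold of dimension $n\geq2$ with a K\"ahler form $\omega$. There exists $u\in\PSH(X,\omega)$, smooth outside an algebraic curve, such that:\\
\noindent (i) near every point of $X$, the current $\omega_u$ has a potential of the form $\sum_{i\geq0}f_i$, where each $f_i\leq0$ is smooth and psh;\\
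\noindent (ii) $\int_X\omega_u^n<\int_X\omega^n$.\\
If $\{\omega\}$ lies in the real N\'eron--Severi space, then $\int_X\omega_u^n$ can be any number in $(0,\int_X\omega^n)$.
\end{theorem}

If $\omega_u=\sum_i\gamma_i$ held on all of $X$, with $\gamma_i\geq0$ smooth and closed, then $u$ would have full mass, because $\int_X\omega_u^n\geq\int_X(\gamma_0+\dots+\gamma_k)^n\to\int_X\omega^n$. So the same condition, imposed locally instead of globally, permits the loss of almost all the mass.

To put this in metric terms, let $\Omega\subset\CC^n$ be a bounded domain. Let $\mathcal S(\Omega)$ be the set of singularity types of psh functions on $\Omega$ that are integrable and bounded above. We say that a psh function $\psi\leq0$ \emph{dominates} the pair $(u,v)$ if $u+\psi\leq v+C$ and $v+\psi\leq u+C$ for some constant $C$, and we set
$$
d_\Omega([u],[v]):=\inf\Big\{\int_\Omega|\psi| \ : \ \psi \text{ dominates } (u,v)\Big\}.
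$$
When $\Omega$ is a coordinate ball in $X$, we apply $d_\Omega$ to $\theta$-psh functions after adding a smooth local potential of $\theta$.

\begin{theorem}\label{thm: local metric}
The space $(\mathcal S(\Omega),d_\Omega)$ is a complete pseudometric space. If $\Omega$ is a coordinate ball in $X$, there exists $C>0$ such that
$$
d_\Omega([u],[v])\leq C\,\dS([u],[v])^{1/n},\qquad u,v\in\PSH(X,\theta).
$$
\end{theorem}

We call two potentials \emph{locally equivalent} if $X$ is covered by coordinate balls $\Omega$ on which their $d_\Omega$-distance is zero. An $\omega$-psh function is \emph{locally trivial} if it is locally equivalent to $0$. This is a local form of quasiboundedness in the sense of \cite{NW21}. The potentials of Theorem \ref{thm: main} are locally trivial, so the estimate in Theorem \ref{thm: local metric} has no converse. Another choice of local metric would not help:

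\begin{coro}\label{cor: no go}
Let $u$ be as in Theorem \ref{thm: main}. Every point of $X$ lies in a coordinate ball $\Omega$ with the following property. Let $\delta$ be any pseudometric on $\mathcal S(\Omega)$ such that\\
\noindent (a) $\delta([w],[0])\leq\delta([v],[0])$ whenever $v\leq w\leq0$;\\
\noindent (b) $\delta([tv],[0])\to0$ as $t\searrow0$, for every $[v]\in\mathcal S(\Omega)$.\\
Then $\delta([u],[0])=0$, although $\dS([u],[0])>0$.
\end{coro}

Conditions (a) and (b) hold for $d_\Omega$, and their global analogues hold for $\dS$ in a K\"ahler class. The discrepancy also occurs away from the trivial singularity type. On a projective manifold of dimension at least two, the local equivalence class of every K\"ahler current contains a continuum of different masses (Corollary \ref{cor: big}).

\paragraph{Applications to multiplier ideal sheaves.}
Although $d_\Omega$ does not see masses, it gives the local theorem that motivated the question in \cite{DDL21b}. Let $\mathcal J[u]$ be the sheaf of holomorphic germs $f$ with $|f|^2e^{-u}$ locally integrable. The next result rests on the strong openness theorem of Guan and Zhou \cite{GZh15}.

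\begin{theorem}\label{thm: ideals}
Suppose that $d_\Omega([u_j],[u])\to0$, and let $\Omega'\Subset\Omega$ be open and $t>1$. Then for all large $j$,
$$
\mathcal J[u]\subseteq\mathcal J[u_j]\subseteq\mathcal J[u/t]\quad\text{on }\Omega'.
$$
\end{theorem}

By Theorem \ref{thm: local metric}, this contains the global statement \cite[Theorem 1.3]{DDL21b}. By Theorem \ref{thm: main}, its hypothesis is strictly weaker even for global potentials.

\paragraph{Applications to complex Monge--Amp\`ere equations.}
A bounded solution of $\omega_\psi^n=f\omega^n$ can exist only when $\int_Xf\omega^n=\int_X\omega^n$. For locally trivial solutions, this condition becomes an inequality.

\begin{theorem}\label{thm: CMAE}
Let $X$ be projective of dimension $n\geq2$, and let $\omega$ be a K\"ahler form whose class lies in the real N\'eron--Severi space. Let $0\leq f\in L^p(X)$, $p>1$, with $\int_Xf\omega^n>0$.\\
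\noindent (i) The equation $\omega_\psi^n=f\omega^n$ has a locally trivial solution if and only if $\int_Xf\omega^n\leq\int_X\omega^n$.\\
\noindent (ii) For each $c\in(0,\int_X\omega^n]$, the equation $\omega_\psi^n=e^\psi f\omega^n$ has a locally trivial solution of mass $c$.\\
In both cases the solutions can be chosen locally bounded outside an algebraic curve.
\end{theorem}

For example, a canonically polarized manifold of dimension $n\geq2$ carries singular K\"ahler--Einstein metrics with locally trivial potentials of every volume in $(0,K_X^n]$.

\paragraph{The method.}
The potential of Theorem \ref{thm: main} is a limit of potentials on $\PP^n$, each having one pole that carries almost all the mass. We alternate two operations. The first makes the Lelong number $a$ of the pole small while almost keeping its mass. It is a variant of the device by which Li and Xia \cite{LX26} separate these two quantities. The second operation is the main new point. It moves the pole to a distant point of a line, with a loss of positivity of only $3a$, whatever the mass may be. Its model is the smoothing $\xi w=\delta$ of a node.

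We let the pole travel back and forth between two points forever. Near either point, an arrival and the following departure add up to a smooth function that is almost psh. Thus the pole leaves no local trace, but its mass is missing at every stage. That a function which is locally almost psh can carry a pole of large mass is a form of the failure of local B\'ezout estimates, found by Cornalba and Shiffman \cite{CS72}.

The construction needs a compact curve. We do not know whether Theorem \ref{thm: main} holds on every compact K\"ahler manifold of dimension at least two, or whether the mass can be made exactly zero.

\paragraph{Organization.}
Section \ref{sect: prelim} collects the results that we use. The two operations are constructed in Section \ref{sect: poles}, and Theorem \ref{thm: main} is proved in Section \ref{sect: loss}. Section \ref{sect: local} contains the proofs of Theorem \ref{thm: local metric} and Corollary \ref{cor: no go}. Theorems \ref{thm: ideals} and \ref{thm: CMAE} are proved in Sections \ref{sect: ideals} and \ref{sect: CMAE}.

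\section{Preliminaries}\label{sect: prelim}

We normalize $dd^c=\frac i\pi\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$ on $\CC$. Coordinate balls are always relatively compact in a larger chart.

\subsection{Masses and model potentials}

Unless stated otherwise, products of closed positive currents are non-pluripolar products \cite{BEGZ10}. They are multilinear, put no mass on pluripolar sets, and agree with the usual products where the currents are smooth. The total mass of a product does not increase when a factor is replaced by a more singular current in the same class \cite{WN19}, \cite[Theorem 1.1]{DDL18}.

Let $V_\theta$ be the largest nonpositive $\theta$-psh function, and put ${\rm vol}(\theta)=\int_X\theta_{V_\theta}^n>0$. The only property of $\dS$ that we need is the following \cite[Lemma 3.4 and Proposition 3.5]{DDL21b}. With $w=\max(u,v)$, the distance $\dS([u],[v])$ is comparable, up to constants depending only on $n$, to the sum of nonnegative terms
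\begin{equation}\label{eq: dS}
\sum_{k=0}^n\int_X(\theta_w^k-\theta_u^k)\wedge\theta_{V_\theta}^{n-k}+\sum_{k=0}^n\int_X(\theta_w^k-\theta_v^k)\wedge\theta_{V_\theta}^{n-k}.
\end{equation}
In particular, potentials with different masses are at positive distance. We also use the following two results.

\begin{lemma}[{\cite[Lemma 4.3]{DDL21b}}]\label{lem: subext}
Let $u\leq w$ be $\theta$-psh with $\int_X\theta_u^n>0$, and let $b>1$ satisfy $b^n\int_X\theta_u^n>(b^n-1)\int_X\theta_w^n$. Then some $h\in\PSH(X,\theta)$ satisfies $h\leq bu+(1-b)w$ almost everywhere.
\end{lemma}

Let $P[u]$ be the upper semicontinuous envelope of all $\theta$-psh functions $v\leq0$ that are more singular than $u$. It satisfies $u-\sup_Xu\leq P[u]\leq0$. If $u$ has positive mass, then $P[u]$ is a model potential with the same mass \cite{DDL18}.

\begin{theorem}[{\cite[Theorem A]{DDL21a}}]\label{thm: DDL solve}
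Let $\phi=P[u]$, and let $0\leq f\in L^p(X)$, $p>1$, satisfy $\int_Xf\omega^n=\int_X\theta_u^n>0$. Then each of the equations $\theta_\psi^n=f\omega^n$ and $\theta_\psi^n=e^\psi f\omega^n$ has a solution with $[\psi]=[\phi]$.
\end{theorem}

\subsection{Curvilinear poles}

Let $\Gamma$ be a germ of smooth curve at a point $p$, and let $N\geq1$ be an integer. Let $g_1,\dots,g_l$ generate the ideal $I_\Gamma+\mathfrak m_p^N$. A function $\varphi$, smooth in a punctured neighborhood of $p$, has a \emph{pole of type $(a,N,\Gamma)$}, where $a>0$, if
$$
\varphi=\frac a2\log\sum_i|g_i|^2+O(1)\quad\text{near }p.
$$
In coordinates with $\Gamma=\{z_2=\dots=z_n=0\}$, the ideal is $(z_1^N,z_2,\dots,z_n)$.

For a quasi-psh function with such a pole, the classical Monge--Amp\`ere measure is well defined and has an atom of mass $a^nN$ at $p$ \cite[Chapter III, Sections 4 and 7]{Dem}. So if $v\in\PSH(X,\lambda\omega)$ is smooth outside $p$ and has a pole of type $(a,N,\Gamma)$ there, then
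\begin{equation}\label{eq: atom}
\int_{X\setminus\{p\}}(\lambda\omega+dd^cv)^n=\lambda^n\int_X\omega^n-a^nN.
\end{equation}

We fix a regularized maximum $\rmax$ \cite[Chapter I, Lemma 5.18]{Dem}. It is a smooth convex function on $\mathbb R^2$, nondecreasing in each variable, with $\rmax(s+c,t+c)=\rmax(s,t)+c$, and it equals $\max(s,t)$ when $|s-t|\geq1$. If two smooth functions satisfy $dd^cf_i\geq\gamma$ at a point, for some real $(1,1)$-form $\gamma$, then so does $\rmax(f_1,f_2)$.

\begin{lemma}\label{lem: switch}
Let $\varphi,\varphi_1$ be smooth in a punctured neighborhood of $p$, with $\varphi_1-\varphi\to+\infty$ at $p$. Then $\varphi$ can be modified in an arbitrarily small ball around $p$ so as to equal $\varphi_1$ plus a constant near $p$. The new function is smooth away from $p$, and any common lower bound for $dd^c\varphi$ and $dd^c\varphi_1$ is preserved.
\end{lemma}

\begin{proof}
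On a small ball $B$ use $\rmax(\varphi,\varphi_1-C)$, with $C$ so large that $\varphi_1-C<\varphi-1$ on $\partial B$.
\end{proof}

\section{Thinning and moving a pole}\label{sect: poles}

In this section $X=\PP^n$ with $n\geq2$, and $\omega=dd^c\log|x|$ is the Fubini--Study form, so that $\int_X\omega^n=1$. We write $x=(x_0,x_1,x'')$ with $x''\in\CC^{n-1}$. Consider the line $L=\{x''=0\}$ and its three points
$$
o=[0:1:0],\qquad p=[1:1:0],\qquad q=[1:-1:0].
$$
We will use the $\omega$-psh functions
$$
\Lambda=\log\frac{|x''|}{|x|},\qquad g=\log\frac{|(x_0,x'')|}{|x|},
$$
which are smooth outside $L$ and outside $o$, respectively. The involution $x_1\mapsto-x_1$ preserves $\omega$, $\Lambda$ and $g$, and exchanges $p$ and $q$. Hence every definition and statement below has a counterpart with the roles of $p$ and $q$ reversed.

Let $Z$ be the blow-up of $X$ at $o$. The projection $x\mapsto[x_0:x'']$ makes $Z$ a $\PP^1$-bundle over $\PP^{n-1}$. The strict transform of $L$, again denoted by $L$, is a fiber. It has the neighborhood $\CC^{n-1}\times\PP^1$, with coordinates
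$$
z=\frac{x''}{x_0},\qquad y=\frac{x_1-x_0}{x_1+x_0},
$$
in which $p=(0,0)$ and $q=(0,\infty)$. Outside $o$, the form $\beta=\omega+dd^cg\geq0$ is the pull-back of the Fubini--Study form of $\PP^{n-1}$. The function $\ell=\Lambda-g$ is also pulled back from $\PP^{n-1}$. It is smooth on $Z\setminus L$, satisfies $dd^c\ell\geq-\beta$, and equals $\log|z|+O(1)$ near $L$.

Let $\Gamma$ be a germ of smooth curve at $p$ that is not tangent to $L$. Then $z|_\Gamma$ is an immersion. We can therefore choose holomorphic coordinates $\xi=(\xi_1,\xi')$ centered at $0\in\CC^{n-1}_z$, and a holomorphic germ $h$ with $h(0)=0$, such that
$$
\Gamma=\{\xi'=0,\ w=0\},\qquad\text{where } w=y-h(\xi_1).
$$
(When $n=2$ there is no $\xi'$.) For some $r_0>0$, the pair $(\xi,w)$ identifies a neighborhood of $L$ in $Z$ with $\{|\xi|<r_0\}\times\PP^1$, and we still have $p=(0,0)$ and $q=(0,\infty)$. We call the psh function
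\begin{equation}\label{eq: model}
m=\frac a2\log\big(|w|^2+|\xi'|^2+|\xi_1|^{2N}\big)
\end{equation}
on $\{|\xi|<r_0\}\times\CC$ a \emph{normal model} of type $(a,N,\Gamma)$ at $p$.

The first operation lowers the coefficient $a$ and almost preserves $a^nN$.

\begin{lemma}\label{lem: thin}
Let $\varphi$ be psh on a ball $B$ around $p$, smooth outside $p$, with a pole of type $(a,N,\Gamma)$. Here $\Gamma$ is any germ of smooth curve. For every $\vep>0$ there exists $\varphi'\in C^\infty(B\setminus\{p\})$ such that:\\
\noindent (i) $\varphi'=\varphi$ outside a compact subset of $B$, and $dd^c\varphi'\geq-\vep\omega$;\\
\noindent (ii) near $p$, up to an additive constant, $\varphi'$ is a normal model of type $(a',N',\Gamma')$, with $a'<\vep$ and $(a')^nN'>a^nN-\vep$.
\end{lemma}

\begin{proof}
Choose coordinates $(w_0,\dots,w_{n-1})$ at $p$ such that $\Gamma=\{w_1=\dots=w_{n-1}=0\}$ and $dw_0$ does not vanish on $T_pL$. Choose $a_1\in(0,a)$ with $a_1^nN>a^nN-\vep$, and an integer $d\geq2$ with $a_1/d<\vep$. For $\delta\geq0$ set
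$$
\varphi_\delta=\frac{a_1}{2d}\log\Big(|w_0|^{2dN}+\sum_{i=1}^{n-1}|w_i^d-\delta w_{i-1}|^2\Big).
$$
The expression in parentheses vanishes only at $p$. So $\varphi_\delta$ is psh and smooth outside $p$, and $\varphi_\delta\to\varphi_0$ smoothly on compact sets not containing $p$, as $\delta\to0$.

The function $\varphi_0$ has a pole of type $(a_1,N,\Gamma)$, hence $\varphi_0-\varphi\to+\infty$ at $p$. By Lemma \ref{lem: switch} we may assume that $\varphi=\varphi_0+{\rm const}$ on a small ball $B'$ around $p$. Let $\chi$ be a cutoff function supported in $B'$ and equal to $1$ near $p$. For small $\delta>0$ the function
$$
\varphi''=\varphi+\chi\cdot(\varphi_\delta-\varphi_0)
$$
satisfies $dd^c\varphi''\geq-\vep\omega$. Indeed, it equals $\varphi_\delta+{\rm const}$ on a fixed neighborhood of $p$, and it is $C^2$-close to $\varphi$ elsewhere.

We now find the type of the pole of $\varphi_\delta$. The functions $w_i^d-\delta w_{i-1}$ have the independent differentials $-\delta\,dw_{i-1}$ at $p$. They define a smooth curve $\Gamma'$ with local parameter $w_{n-1}$. Since $dw_0$ vanishes on $T_p\Gamma'$, this curve is not tangent to $L$. On $\Gamma'$ the function $w_0$ is a nonzero multiple of $w_{n-1}^{d^{n-1}}$, so $w_0^{dN}$ vanishes there to order $d^nN$. The pole is therefore of type $(a_1/d,d^nN,\Gamma')$.

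Set $N'=d^nN$. As $(a_1/d)^nN'=a_1^nN$, we can choose $a'\in(0,a_1/d)$ with $(a')^nN'>a^nN-\vep$. We conclude by applying Lemma \ref{lem: switch} to $\varphi''$ and a normal model of type $(a',N',\Gamma')$.
\end{proof}

The second operation cancels a pole at $p$ and creates one of at least the same mass at $q$. It is essential that the constant in (iii) below depends only on $a$, and not on $N$, $\Gamma$ or $W$.

\begin{prop}\label{prop: move}
Let $m$ be a normal model of type $(a,N,\Gamma)$ at $p$. Let $W$ be an open neighborhood of $p$ in $X$, relatively compact in the domain of $m$, with $o,q\notin\overline W$. Let $U$ be a neighborhood of $L$ in $X$. There exists $\Theta\in C^\infty(X\setminus\{p,q\})$ such that:\\
\noindent (i) $\Theta=2a\Lambda$ outside $U$;\\
\noindent (ii) $\Theta+m$ extends smoothly across $p$;\\
\noindent (iii) $dd^c\Theta\geq-3a\omega-\id_W\,dd^cm$ at every point of $X\setminus\{p,q\}$;\\
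\noindent (iv) near $q$ we have $\Theta=\varphi+2ag$, where $\varphi$ is psh with a pole of type $(a,N+2,\Gamma^*)$ for some smooth curve $\Gamma^*$.
\end{prop}

\begin{proof}
We work on the tubes $D_r=\{|\xi|\leq r\}\times\PP^1\subset Z$, with $r<\min(r_0,1)$ so small that the image of $D_r$ in $X$ lies in $U$. Near $w=\infty$ we use the coordinate $s=1/w$.

\medskip
{\bf Step 1. A correction term.}
The function
$$
e=m-a\log|w|=\frac a2\log\big(1+|s|^2|\xi'|^2+|s|^2|\xi_1|^{2N}\big)
$$
is smooth, nonnegative and psh where $w\neq0$, including at $w=\infty$. Both $e$ and $de$ vanish on $L\setminus\{p\}$. Let $0\leq\chi\leq1$ be smooth, compactly supported in $W$, and equal to $1$ near $p$. For small $r$ we have $\chi=1$ near $D_r\cap\{w=0\}$, so that
$$
\sigma=(1-\chi)e\geq0
$$
is smooth on $D_r$. It vanishes near $p$, and at the other points of $L$ we have $dd^c\sigma=(1-\chi)dd^ce\geq0$. Since $\omega$ is positive definite on $\overline W$, we can shrink $r$ so that
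\begin{equation}\label{eq: sigma}
dd^c\sigma\geq-a\omega\quad\text{on }D_r\cap W.
\end{equation}
From now on $r$ is fixed.

\medskip
{\bf Step 2. Smoothing the node of $\Gamma\cup L$.}
For $\delta\geq0$ put
$$
M_\delta=\frac a2\log\big(|\xi_1w-\delta|^2+(1+|w|^2)|\xi'|^2+|\xi_1|^{2N+2}\big),\qquad G_\delta=M_\delta-m+\sigma.
$$
The function $M_\delta$ is psh where $w\neq\infty$, and it is smooth there if $\delta>0$. Outside the support of $\chi$ we have $G_\delta=M_\delta-a\log|w|$, that is,
\begin{equation}\label{eq: G at infinity}
G_\delta=\frac a2\log\big(|\xi_1-\delta s|^2+(1+|s|^2)|\xi'|^2+|s|^2|\xi_1|^{2N+2}\big).
\end{equation}
This formula extends $G_\delta$ across $w=\infty$ and shows that $G_\delta$ is psh outside the support of $\chi$.

For $\delta>0$, the function $G_\delta$ is smooth on $D_r\setminus\{p,q\}$, and $G_\delta+m$ is smooth near $p$. At $q$, the ideal appearing in \eqref{eq: G at infinity} is
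$$
(\xi_1-\delta s,\ \xi',\ s\xi_1^{N+1})=(\xi_1-\delta s,\ \xi',\ s^{N+2}).
$$
So $G_\delta$ has a pole of type $(a,N+2,\Gamma^*)$ at $q$, with $\Gamma^*=\{\xi_1=\delta s,\ \xi'=0\}$. Using \eqref{eq: sigma} on $W$, we also get
\begin{equation}\label{eq: G bound}
dd^cG_\delta\geq-a\omega-\id_W\,dd^cm\quad\text{on }D_r\setminus\{p,q\}.
\end{equation}

\medskip
{\bf Step 3. Gluing.}
Since $|\xi|\leq1$ on $D_r$, expanding the product gives
$$
|\xi|^2\big(|w|^2+|\xi'|^2+|\xi_1|^{2N}\big)\leq2\big(|\xi_1w|^2+(1+|w|^2)|\xi'|^2+|\xi_1|^{2N+2}\big).
$$
Therefore $G_0\geq a\log|\xi|-a$. It follows that $G_0-2a\ell\to+\infty$ as $\xi\to0$, uniformly in $w\in\PP^1$. We choose first a constant $C$, and then a radius $r'\in(0,r)$, such that
$$
G_0-C<2a\ell-1\ \text{ on }\{|\xi|=r\},\qquad G_0-C>2a\ell+1\ \text{ on }\{|\xi|=r'\}.
$$
On these two compact sets $G_\delta\to G_0$ uniformly. We fix $\delta>0$ for which both inequalities hold with $G_\delta$ in place of $G_0$, and we define
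$$
\Theta'=\begin{cases}
G_\delta-C&\text{on }D_{r'},\\
\rmax(G_\delta-C,\,2a\ell)&\text{on }D_r\setminus D_{r'},\\
2a\ell&\text{on }Z\setminus D_r.
\end{cases}
$$
This function is smooth on $Z\setminus\{p,q\}$. The forms $\beta$, $\omega$ and $dd^cm$ are semipositive, so \eqref{eq: G bound} and $dd^c\ell\geq-\beta$ give
$$
dd^c\Theta'\geq-2a\beta-a\omega-\id_W\,dd^cm.
$$

\medskip
{\bf Step 4. Returning to $X$.}
Consider $\Theta''=\Theta'+2ag$ on $X\setminus\{o,p,q\}$. Since $dd^cg=\beta-\omega$ and $\ell+g=\Lambda$, this function satisfies (i)--(iv) away from $o$. As $\Theta'$ is bounded near the exceptional divisor of $Z$, we have $\Theta''\to-\infty$ at $o$. By Lemma \ref{lem: switch} with $\varphi_1=0$, we can make $\Theta''$ constant near $o$, changing it only in a small ball inside $U$ and keeping (iii). The resulting function is $\Theta$.
\end{proof}

\section{Loss of mass}\label{sect: loss}

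\subsection{The case of projective space}

We keep the notation of Section \ref{sect: poles}. Fix $\eta>0$ and set $\vep_k=2^{-k}\eta$ for $k\geq0$. Let $q_k=p$ for even $k$ and $q_k=q$ for odd $k$. Fix disjoint closed balls $B_p$ and $B_q$ around $p$ and $q$, neither containing $o$. Let $U_k$ be the set of points at distance less than $2^{-k}$ from $L$. We use the conventions $m_{-1}=0$ and $W_{-1}=\emptyset$.

\begin{lemma}\label{lem: induction}
For $k\geq0$ there exist $\Theta_k\in C^\infty(X\setminus\{p,q\})$, normal models $m_k$ of type $(a_k,N_k,\Gamma_k)$ at $q_k$, and open neighborhoods $W_k\subset B_{q_k}$ of $q_k$, such that:\\
\noindent (a) $a_k<\vep_k$ and $a_k^nN_k>1-(\vep_0+\dots+\vep_k)$;\\
\noindent (b) $\Theta_k-m_k$ is smooth near $q_k$, and $\Theta_k+m_{k-1}$ is smooth near $q_{k-1}$;\\
\noindent (c) $\Theta_k=2a_{k-1}\Lambda$ outside $U_k$, for $k\geq1$;\\
\noindent (d) with $c_0=1+\vep_0$ and $c_k=3a_{k-1}+\vep_k$ for $k\geq1$, we have on $X\setminus\{p,q\}$
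\begin{equation}\label{eq: telescope}
dd^c\Theta_k\geq-c_k\omega+\id_{W_k}\,dd^cm_k-\id_{W_{k-1}}\,dd^cm_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction, first defining an auxiliary function $\Theta$. For $k=0$, take affine coordinates $\zeta$ centered at $p$ in which $\omega=\frac12dd^c\log(1+|\zeta|^2)$, and let
$$
\Theta=\log|\zeta|-\tfrac12\log(1+|\zeta|^2).
$$
This function is $\omega$-psh on $X$, smooth outside $p$, and has a pole with $a=N=1$. For $k\geq1$, let $\Theta$ be given by Proposition \ref{prop: move}, applied to $m_{k-1}$, $W_{k-1}$ and $U_k$.

In both cases $\Theta+m_{k-1}$ is smooth near $q_{k-1}$, and
\begin{equation}\label{eq: aux}
dd^c\Theta\geq-(c_k-\vep_k)\omega-\id_{W_{k-1}}\,dd^cm_{k-1}.
\end{equation}
Moreover, on a small ball $B\subset B_{q_k}\cap U_k$ around $q_k$ we can write $\Theta=\varphi+\rho$. Here $\rho$ is smooth with $dd^c\rho\geq-(c_k-\vep_k)\omega$, and $\varphi$ is psh with a curvilinear pole. The mass of this pole is $1$ if $k=0$, and $a_{k-1}^n(N_{k-1}+2)$ if $k\geq1$.

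Let $\varphi'$ be given by Lemma \ref{lem: thin} with $\vep=\vep_k$. Set $\Theta_k=\varphi'+\rho$ on $B$ and $\Theta_k=\Theta$ elsewhere. Let $m_k$ be the normal model provided by that lemma, and let $W_k\subset B$ be a small ball around $q_k$ on which $\varphi'-m_k$ is constant.

Then (a), (b) and (c) hold. Outside $B$, the inequality \eqref{eq: telescope} is \eqref{eq: aux}. On $B\setminus W_k$ it follows from $dd^c\varphi'\geq-\vep_k\omega$. On $W_k$ it follows from $dd^c\Theta_k=dd^cm_k+dd^c\rho$.
\end{proof}

\begin{prop}\label{prop: Pn}
For every $\vep>0$ there exists $u\in\PSH(\PP^n,\omega)$, smooth outside $L$, that satisfies condition (i) of Theorem \ref{thm: main} and has $\int_{\PP^n}\omega_u^n<\vep$.
\end{prop}

\begin{proof}
Put $\lambda=\sum_kc_k$, so that $1<\lambda\leq1+8\eta$, and let $u_k=\Theta_0+\dots+\Theta_k$.

\medskip
{\bf Step 1. The limit and its mass.}
By (b), the singular parts of consecutive terms cancel. Thus $u_k$ extends smoothly to $X\setminus\{q_k\}$, and $u_k-m_k$ is smooth near $q_k$. Adding the inequalities \eqref{eq: telescope} gives
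$$
dd^cu_k\geq-\lambda\omega+\id_{W_k}\,dd^cm_k\geq-\lambda\omega\quad\text{on }X\setminus\{p,q\}.
$$
Hence $u_k\in\PSH(X,\lambda\omega)$. By \eqref{eq: atom} and (a),
$$
\int_{X\setminus L}(\lambda\omega+dd^cu_k)^n=\lambda^n-a_k^nN_k\leq\lambda^n-1+2\eta.
$$

By (c), on any compact subset of $X\setminus L$ we have $\Theta_k=2a_{k-1}\Lambda$ for all large $k$. So $u_k$ converges in $C^\infty_{\rm loc}(X\setminus L)$. The functions $u_k-\sup_Xu_k$ form a relatively compact subset of $L^1(X)$. Consequently $\sup_Xu_k$ is bounded, and $u_k$ converges in $L^1(X)$ to some $u_\infty\in\PSH(X,\lambda\omega)$ that is smooth outside $L$. Set $u=u_\infty/\lambda$. Fatou's lemma gives
$$
\int_X\omega_u^n=\int_{X\setminus L}\omega_u^n\leq1-\frac{1-2\eta}{(1+8\eta)^n},
$$
which is less than $\vep$ for small $\eta$.

\medskip
{\bf Step 2. Two ways of grouping the series.}
By (b), the function $\Theta_k+\Theta_{k+1}$ is smooth across $q_k$. When we add \eqref{eq: telescope} for $k$ and $k+1$, the terms involving $m_k$ cancel. The remaining indicator functions are supported in $W_{k-1}\cup W_{k+1}\subset B_{q_{k+1}}$. Therefore
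$$
\Theta_k+\Theta_{k+1}\ \text{ is smooth and $(c_k+c_{k+1})\omega$-psh on }X\setminus B_{q_{k+1}}.
$$
Also, $\Theta_0$ is smooth and $c_0\omega$-psh on $X\setminus B_p$. Accordingly, we group the terms as follows:
\begin{align*}
&(\Theta_0+\Theta_1)+(\Theta_2+\Theta_3)+\cdots&&\text{on }X\setminus B_q,\\
&\Theta_0+(\Theta_1+\Theta_2)+(\Theta_3+\Theta_4)+\cdots&&\text{on }X\setminus B_p.
\end{align*}
These two open sets cover $X$. On each of them we obtain smooth $d_i\omega$-psh functions $v_i$, with $d_i>0$ and $\sum_id_i=\lambda$, such that $u_\infty=\sum_iv_i$ outside $L$. The series converges normally on compact sets disjoint from $L$.

\medskip
{\bf Step 3. Local potentials.}
Fix $x\in X$. Choose a small closed coordinate polydisc $\Delta$ centered at $x$, contained in one of the two open sets, and a smooth potential $\tau$ of $\omega$ near $\Delta$. The functions $h_i=v_i+d_i\tau$ are smooth and psh near $\Delta$.

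We claim that, for a suitable choice of $\Delta$, the numbers $s_i=\max_\Delta h_i$ satisfy $\sum_i|s_i|<\infty$. If $x\notin L$, it suffices to take $\Delta$ disjoint from $L$. If $x\in L$, take $\Delta=\Delta'\times\Delta''\subset\CC\times\CC^{n-1}$ with $L\cap\Delta=\Delta'\times\{0\}$. By the maximum principle $s_i$ is attained on $\Delta'\times\partial\Delta''$. This compact set is disjoint from $L$, and the claim follows from normal convergence.

The series $\sum_i(h_i-s_i)$ has nonpositive psh terms, and it converges outside $L$ to $u_\infty+\lambda\tau-\sum_is_i$. Its sum is therefore psh in the interior of $\Delta$. Two psh functions that agree almost everywhere are equal, so the identity holds on $L$ as well. Condition (i) follows with $f_i=(h_i-s_i)/\lambda$.
\end{proof}

\subsection{Projective manifolds}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $A$ be an ample rational divisor class such that $\{\omega\}-A$ contains a K\"ahler form $\kappa$. For a suitable integer $k$ there is a finite surjective morphism $F:X\to\PP^n$ that pulls the hyperplane class back to $kA$. Its degree is $k^nA^n$. Let $T$ be the current on $\PP^n$ given by Proposition \ref{prop: Pn}, with mass less than $\vep<1$. By the $dd^c$-lemma,
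$$
\kappa+k^{-1}F^*T=\omega_u
$$
for some $u\in\PSH(X,\omega)$, which is smooth outside the curve $F^{-1}(L)$. Condition (i) is preserved under pull-back by $F$ and under adding a smooth semipositive closed form, so it holds for $u$.

Expand $\int_X\omega_u^n$ by multilinearity. The term not containing $\kappa$ is at most $\vep A^n$. By monotonicity, each of the other terms is at most the corresponding intersection number. Hence
$$
\int_X\omega_u^n\leq\int_X\omega^n-(1-\vep)A^n,
$$
which proves (ii).

If $\{\omega\}$ lies in the real N\'eron--Severi space, we can take $A$ arbitrarily close to $\{\omega\}$, so the mass can be made arbitrarily small. For $t\in[0,1]$ the potential $tu$ also satisfies (i). Its mass $\int_X((1-t)\omega+t\omega_u)^n$ is a polynomial in $t$, so all intermediate values are attained.
\end{proof}

\section{The local metric}\label{sect: local}

\begin{proof}[Proof of Theorem \ref{thm: local metric}]
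If $u,v\leq0$, then $u+v$ dominates $(u,v)$, so $d_\Omega$ is finite. If $\psi$ dominates $(u,v)$ and $\psi'$ dominates $(v,w)$, then $\psi+\psi'$ dominates $(u,w)$. Thus $d_\Omega$ is a pseudometric.

\medskip
{\bf Completeness.}
Let $[u_j]$, $j\geq0$, be a Cauchy sequence with $u_j\leq0$. After passing to a subsequence, there are $\psi_j$ dominating $(u_j,u_{j+1})$, with constants $C_j\geq0$, such that $\int_\Omega|\psi_j|\leq2^{-j}$. Put
$$
\Psi_j=\sum_{i\geq j}\psi_i,\qquad A_j=\sum_{i<j}C_i,\qquad u={\rm usc}\Big(\sup_k\,(u_k+\Psi_k-A_k)\Big).
$$
Then $u\leq0$ is psh and integrable, and $u_j+\Psi_j\leq u+A_j$.

For the opposite bound we add up the domination inequalities between the indices $j$ and $k$. This gives $u_k+\Psi_j\leq u_j+A_k$ when $k\geq j$, and $u_k+\Psi_k\leq u_j+A_j$ when $k<j$. In both cases
$$
(u_k+\Psi_k-A_k)+\Psi_j\leq u_j+A_j.
$$
So $u+\Psi_j\leq u_j+A_j$ almost everywhere, and hence everywhere. Thus $\Psi_j$ dominates $(u,u_j)$, and $d_\Omega([u],[u_j])\leq2^{1-j}$.

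\medskip
{\bf Comparison with $\dS$.}
Let $\tau\leq0$ be a smooth potential of $\theta$ near $\overline\Omega$. Normalize $\sup_Xu=\sup_Xv=0$, and set $w=\max(u,v)$ and $D=\dS([u],[v])$. The function $u+v+2\tau$ dominates $(u+\tau,v+\tau)$. By compactness of normalized $\theta$-psh functions, $d_\Omega([u],[v])$ is thus bounded by a uniform constant, and we may assume that $D$ is small.

For $\phi\in\PSH(X,\theta)$, let $M(\phi)$ be the mass of the $2\theta$-psh function $\phi+V_\theta$:
$$
M(\phi)=\sum_{k=0}^n\binom nk\int_X\theta_\phi^k\wedge\theta_{V_\theta}^{n-k}\geq{\rm vol}(\theta).
$$
By \eqref{eq: dS}, both $M(w)-M(u)$ and $M(w)-M(v)$ are at most $C_nD$. Let $b>1$ satisfy $b^nC_nD<{\rm vol}(\theta)$. Then $b^nM(u)>(b^n-1)M(w)$. Lemma \ref{lem: subext}, applied in the class $2\theta$, gives $h\in\PSH(X,2\theta)$ with
$$
h\leq b(u-w)+w+V_\theta\leq b(u-v)\quad\text{almost everywhere}.
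$$
Therefore $v+h/b\leq u$. In the same way $u+h'/b\leq v$ for some $h'\in\PSH(X,2\theta)$. It follows that
$$
\psi=b^{-1}\big(h-\sup_Xh+h'-\sup_Xh'+4\tau\big)
$$
dominates $(u+\tau,v+\tau)$ on $\Omega$. By compactness again, $\int_\Omega|\psi|\leq C/b$. Taking the supremum over all admissible $b$ proves the estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: no go}]
Choose a coordinate ball $\Omega$ such that condition (i) of Theorem \ref{thm: main} holds on a neighborhood of $\overline\Omega$. The local singularity type of $u$ is that of $f=\sum_if_i$. Each $f_i$ is bounded on $\Omega$, and $\sum_i\int_\Omega|f_i|=\int_\Omega|f|<\infty$.

Choose positive numbers $b_i\nearrow+\infty$ with $\sum_ib_i\int_\Omega|f_i|<\infty$. Then $\psi=\sum_ib_if_i$ is psh, nonpositive and integrable, and for every $k$,
$$
\frac{\psi}{b_k}\leq\sum_{i\geq k}f_i\leq0.
$$
The middle term has the same singularity type as $f$. Conditions (a) and (b) now give
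$$
\delta([f],[0])\leq\delta([\psi/b_k],[0])\to0.
$$
On the other hand $\dS([u],[0])>0$, because $u$ and $0$ have different masses.
\end{proof}

Taking $\delta=d_\Omega$, we see that the potentials of Theorem \ref{thm: main} are locally trivial. We can use them to change the mass of any K\"ahler current without changing its local equivalence class.

\begin{coro}\label{cor: big}
Let $X$ be projective of dimension $n\geq2$, and let $v\in\PSH(X,\theta)$ be such that $\theta_v$ is a K\"ahler current. Then the set of masses of $\theta$-psh functions locally equivalent to $v$ contains an interval of positive length.
\end{coro}

\begin{proof}
Write $\theta_v=S+c\omega$, where $c>0$ and $S$ is a K\"ahler current. Let $u$ be given by Theorem \ref{thm: main}. For $t\in[0,1]$ the potential $v+tcu$ is $\theta$-psh and locally equivalent to $v$, and its mass is a polynomial in $t$. Multilinearity and monotonicity give
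$$
\int_X(S+c\omega)^n-\int_X(S+c\omega_u)^n\geq c^n\Big(\int_X\omega^n-\int_X\omega_u^n\Big)>0,
$$
so this polynomial is not constant.
\end{proof}

\section{Local semicontinuity of multiplier ideal sheaves}\label{sect: ideals}

\begin{lemma}\label{lem: Holder}
For each open $\Omega'\Subset\Omega$ there exists $c>0$ with the following property. If $t>1$ and $d_\Omega([u],[v])<c(1-1/t)$, then $\mathcal J[tu]\subseteq\mathcal J[v]$ on $\Omega'$.
\end{lemma}

\begin{proof}
Let $r$ be the distance from $\Omega'$ to $\partial\Omega$. If a psh function $\psi\leq0$ has Lelong number $\nu$ at $x\in\Omega'$, then $\psi\leq\nu\log(|z-x|/r)$ on the ball of radius $r$ around $x$. Hence there is $c>0$ such that $\int_\Omega|\psi|<c$ forces all Lelong numbers of $\psi$ on $\Omega'$ to be less than $1$. By Skoda's theorem \cite{Sk72}, $e^{-\psi}$ is then locally integrable on $\Omega'$.

Let $t'=t/(t-1)$. Choose $\psi$ dominating $(u,v)$ with $\int_\Omega|t'\psi|<c$. Since $e^{-v}\leq Ce^{-u}e^{-\psi}$, H\"older's inequality gives
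$$
\int|f|^2e^{-v}\leq C\Big(\int|f|^2e^{-tu}\Big)^{1/t}\Big(\int|f|^2e^{-t'\psi}\Big)^{1/t'}
$$
for every holomorphic germ $f$ at a point of $\Omega'$, the integrals being taken over a small neighborhood of that point. The last factor is finite, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ideals}]
By \cite{GZh15}, the coherent sheaves $\mathcal J[su]$ increase to $\mathcal J[u]$ as $s\searrow1$. An increasing family of coherent ideal sheaves is stationary on relatively compact sets, so $\mathcal J[su]=\mathcal J[u]$ on $\Omega'$ for some $s>1$. Lemma \ref{lem: Holder} then gives $\mathcal J[u]\subseteq\mathcal J[u_j]$ for large $j$. For the second inclusion, apply the lemma to the pair $(u_j/t,u/t)$, whose distance also tends to zero.
\end{proof}

\section{Complex Monge--Amp\`ere equations with locally trivial singularities}\label{sect: CMAE}

\begin{proof}[Proof of Theorem \ref{thm: CMAE}]
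Fix $c\in(0,\int_X\omega^n]$. There is a locally trivial potential $u$ of mass $c$ that is smooth outside an algebraic curve. Indeed, we take $u=0$ if $c=\int_X\omega^n$, and otherwise we use Theorem \ref{thm: main} and Corollary \ref{cor: no go}.

Any $\psi\in\PSH(X,\omega)$ with $[\psi]=[P[u]]$ satisfies $u-C\leq\psi\leq C$. Such a $\psi$ is locally bounded outside the same curve. It is also locally trivial, because a function dominating $(u,0)$ on a coordinate ball dominates $(\psi,0)$ as well.

For (i), the inequality is necessary by monotonicity of the mass. Conversely, if it holds, take $c=\int_Xf\omega^n$ and apply Theorem \ref{thm: DDL solve} with $\phi=P[u]$.

For (ii), set $b=c/\int_Xf\omega^n$. Theorem \ref{thm: DDL solve} gives $\psi_0$ with $[\psi_0]=[P[u]]$ and $\omega_{\psi_0}^n=e^{\psi_0}bf\omega^n$. Then $\psi=\psi_0+\log b$ is a locally trivial solution of mass $c$.
\end{proof}

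\begin{thebibliography}{PSWZ26}
\small
\setlength{\itemsep}{1pt}

\bibitem[ACLR25]{ACLR25} P. \AA hag, R. Czy\.z, C. H. Lu, A. Rashkovskii, Geodesic connectivity and rooftop envelopes in the Cegrell classes, Math. Ann. 391 (2025).

\bibitem[BBJ21]{BBJ21} R. Berman, S. Boucksom, M. Jonsson, A variational approach to the Yau--Tian--Donaldson conjecture, J. Amer. Math. Soc. 34 (2021), 605--652.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010), 199--262.

\bibitem[CS72]{CS72} M. Cornalba, B. Shiffman, A counterexample to the ``transcendental Bezout problem'', Ann. of Math. 96 (1972), 402--406.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDL21a]{DDL21a} T. Darvas, E. Di Nezza, C. H. Lu, Log-concavity of volume and complex Monge--Amp\`ere equations with prescribed singularity, Math. Ann. 379 (2021), 95--132.

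\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem[DX22]{DX22} T. Darvas, M. Xia, The closures of test configurations and algebraic singularity types, Adv. Math. 397 (2022), 108198.

\bibitem[Dem]{Dem} J.-P. Demailly, Complex analytic and differential geometry, online book, 2012.

\bibitem[GZh15]{GZh15} Q. Guan, X. Zhou, A proof of Demailly's strong openness conjecture, Ann. of Math. 182 (2015), 605--616.

\bibitem[LX26]{LX26} L. Li, M. Xia, A counterexample to the zero-mass conjecture, arXiv:2607.26549.

\bibitem[MA26]{MA26} Monge--Amp\`ere invariants and the classification of plurisubharmonic singularities, preprint, arXiv:2612.27092.

\bibitem[NW21]{NW21} M. Nilsson, F. Wikstr\"om, Quasibounded plurisubharmonic functions, Internat. J. Math. 32 (2021).

\bibitem[PSWZ26]{PSWZ26} K. Pang, H. Sun, Z. Wang, X. Zhou, Capacity stability of complex Monge--Amp\`ere equations with moving prescribed singularities, arXiv:2607.12797.

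\bibitem[Ra22]{Ra22} A. Rashkovskii, Rooftop envelopes and residual plurisubharmonic functions, Ann. Polon. Math. 128 (2022), 159--191.

\bibitem[Sk72]{Sk72} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\CC^n$, Bull. Soc. Math. France 100 (1972), 353--408.

\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge--Amp\`ere masses, Indiana Univ. Math. J. 68 (2019), 579--591.

\bibitem[Xia26]{Xia26} M. Xia, Singularities in global pluripotential theory, arXiv:2611.33697.

\end{thebibliography}

\end{document}
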